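\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\ap}{\alpha}
\newcommand{\eus}{\EuScript}
\newcommand{\sfr}{{\eus R}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\hot}{{\mathsf{ht}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Edges of weight posets]
{A case-free proof of Panyushev's bounds for the number of edges in weight posets}
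\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
Let $\g$ be a simple Lie algebra of rank $n$ and Coxeter number $h$, the ground field
being algebraically closed of characteristic zero. Suppose that $\g$ carries either a
$\BZ$-grading $\g=\bigoplus_{i\in\BZ}\g(i)$, or a periodic grading
$\g=\bigoplus_{i\in\BZ_m}\g_i$ defined by an inner automorphism of order $m>1$.
Write $\el$ for the component of degree zero and $\me$ for the sum of the others.
The algebra $\el$ is reductive and contains a Cartan subalgebra $\te$ of $\g$.
Hence any $\el$-submodule $\sfr\subset\me$ is a sum of root spaces, and so is
{\it weight multiplicity free}. Its weights form the {\it weight poset\/} $\eus P(\sfr)$,
in which $\mu$ {\it covers\/} $\gamma$ when $\mu-\gamma$ is a simple root of $\el$.
Such pairs are the {\it edges\/} of the Hasse diagram. We denote the set of edges by
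$\eus E(\sfr)$ and put
\[
     \cz(\sfr)=2\dim\sfr-\#\eus E(\sfr).
\]
The purpose of this note is to give a short uniform proof of the main result of
D.\,Panyushev's article \cite{pa09}.

\begin{thm}[{\cite[Theorem 0.1]{pa09}}]  \label{thm:main} \leavevmode

1) For any $\BZ$-grading with $\g(1)\ne 0$, we have $\cz(\g(1))>0$. Every simple
$\g(0)$-submodule $\sfr\subset\g(1)$ satisfies $0<\cz(\sfr)\le h$, and $\cz(\sfr)<h$ if\/
$\g(j)\ne 0$ for some $j>1$.

2) For any inner periodic grading with $\g_1\ne 0$, we have $\cz(\g_1)\ge 0$, with
equality precisely when $\g$ is simply-laced and $\g_0$ is semisimple.
\end{thm}

\noindent
This formulation spells out two conventions that are implicit in \cite{pa09}: the
component of degree one is non-zero, and the upper bound concerns simple modules (the proof
given there starts by passing to gradings with $\g(1)$ simple). Neither can be dropped.
Indeed, $\cz(0)=0$; and if all simple roots of $\mathfrak{sl}_{n+1}$ have degree one,
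then $\cz(\g(1))=2n$, whereas $h=n+1$. For a reducible $\g(1)$, we obtain the bound
$h+n-1$, see Remark~\ref{rmk:reducible}.

The proof in \cite{pa09} counts edges for the representations in Howe's classification
\cite[4.6]{howe} and then runs through the vertices of the usual and extended Dynkin
diagrams. It is uniform only for some gradings of simply-laced algebras, and the author
asks for a better argument. We are not aware of an earlier proof that avoids the
classification. Ours rests on two observations.
\begin{itemize}
\item The operator $\sum_{\gamma\in\eus P(\sfr)}(1-s_\gamma)$, where $s_\gamma$ is the
reflection in $\gamma$, has trace $2\dim\sfr$. Each simple root $\ap$ of $\el$ is an
eigenvector, and its eigenvalue is at least the number of edges parallel to $\ap$.
This yields the lower bounds and the case of equality.
\item If $\sfr$ is simple, then any two adjacent levels of $\eus P(\sfr)$ span a connected
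graph. This yields the upper bounds.
\end{itemize}

The first observation is a variant of the classical computation of the Dynkin index
\cite{dy}, combined with the count of edges along $\mathfrak{sl}_2$-strings that appears in
\cite[Theorem 2.2]{pa06}. For simply-laced $\g$, the identity it gives amounts to the
formula for the edge density of a minuscule weight poset, which was proved uniformly, and
in a stronger form, by D.\,Rush \cite{rush}. The second observation comes from the diamond
property of weight diagrams, familiar from work of R.\,Donnelly and others, see e.g.\
\cite{don}. For periodic gradings, we also need a small part of V.\,Kac's description of
automorphisms of finite order \cite[Ch.\,8]{kac}. All of this is proved below in the form
required. We assume only textbook facts on root systems and highest weight modules.

The note is organised as follows. Notation is set up in \S\,\ref{sec:gen}, and the two
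estimates for the number of edges are proved in \S\,\ref{sec:edges}. The two parts of
Theorem~\ref{thm:main} are deduced in \S\,\ref{sec:Z} and \S\,\ref{sec:per}.
In \S\,\ref{sec:Z}, we also find the relation between $\cz(\g(1))$ and the determinant of
the Cartan matrix that was anticipated in \cite[Remark 4.8]{pa09}.

\section{Generalities}  \label{sec:gen}

\subsection{Root systems}  \label{subs:roots}
Let $\Delta$ be the root system of $(\g,\te)$. It spans a Euclidean space $V$, on which the
Weyl group $W$ acts. As usual, $\gamma^\vee=2\gamma/|\gamma|^2$ and
$s_\gamma(x)=x-(x,\gamma^\vee)\gamma$. A set of simple roots $\Pi=\{\ap_1,\dots,\ap_n\}$
determines the positive roots $\Delta^+$, the height function $\hot$, and the highest root
$\theta$. We use the following facts \cite[Ch.\,VI, \S\S\,1,\,2]{bour}.
\begin{itemize}
\item The root $\theta$ is long and dominant, and for any $\gamma\in\Delta$ the difference
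$\theta-\gamma$ is a non-negative combination of simple roots. Moreover, $\hot(\theta)=h-1$
and $\#\Delta=nh$.
\item The sum $\sigma=\ap_1+\dots+\ap_n$ is a root.
\item Any point of $V$ can be moved, by $W$ and translations from the coroot lattice, into
the closed alcove $\{x \mid (\ap_j,x)\ge 0 \ \text{for } 1\le j\le n, \ (\theta,x)\le 1\}$.
\end{itemize}

Let $\Delta_0\subset\Delta$ be the root system of $\el$, with Weyl group $W_0$ and a set of
simple roots $\Pi_0$. Let $V_0$ be the span of $\Delta_0$; thus $\el$ is semisimple if and
only if $V_0=V$. The orthogonal projection of $\gamma\in V$ to $V_0^\perp$ is denoted by
$\gamma^\perp$.

\subsection{Strings and edges}
From now on, $\sfr$ is an $\el$-submodule of $\me$. The set
$\eus P(\sfr)\subset\Delta\setminus\Delta_0$ is $W_0$-stable, so that $\#\eus E(\sfr)$ does
not depend on the choice of $\Pi_0$. For $\ap\in\Pi_0$, let $e_\ap,f_\ap$ be root vectors of
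weights $\ap,-\ap$, and let $\eus E_\ap(\sfr)$ be the set of edges of the form
$(\gamma,\gamma+\ap)$. An {\it $\ap$-string\/} is a set $\eus P(\sfr)\cap(\gamma+\BZ\ap)$
with $\gamma\in\eus P(\sfr)$.

\begin{lm}  \label{lm:string}
Every $\ap$-string has the form $\{\nu,\nu+\ap,\dots,\nu+\ell\ap\}$, where
$(\nu,\ap^\vee)=-\ell$. The operators $e_\ap$ and $f_\ap$ give bijections between its
adjacent weight spaces.
\end{lm}
\begin{proof}
The sum of these weight spaces is an $\mathfrak{sl}_2$-module whose weights have
multiplicity one and the same parity. Such a module is simple.
\end{proof}

\noindent
In particular, no edge joins two different direct summands of $\sfr$, and $\cz$ is additive.

\section{Two estimates for the number of edges}  \label{sec:edges}

\begin{prop}  \label{prop:trace}
For any $\el$-submodule $\sfr\subset\me$, we have
\[
    \cz(\sfr)\ge\sum_{\gamma\in\eus P(\sfr)}\frac{2|\gamma^\perp|^2}{|\gamma|^2}.
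\]
Equality holds if $\g$ is simply-laced. The inequality is strict if $(\ap,\gamma^\vee)\ge 2$
for some $\ap\in\Delta_0$ and $\gamma\in\eus P(\sfr)$.
\end{prop}
\begin{proof}
All sums over $\gamma$ are taken over $\eus P(\sfr)$. Consider the self-adjoint operator
\[
   T=\sum_\gamma(1-s_\gamma)\colon V\to V, \qquad T(x)=\sum_\gamma (x,\gamma^\vee)\gamma .
\]
Its trace is $2\dim\sfr$. Since $\eus P(\sfr)$ is $W_0$-stable, $T$ commutes with $s_\ap$ for
each $\ap\in\Pi_0$, and therefore preserves the $(-1)$-eigenspace $\BR\ap$ of $s_\ap$.
Thus $T(\ap)=c_\ap\ap$, where $c_\ap=\frac12(T(\ap),\ap^\vee)$.

It follows that $T$ preserves $V_0$ and $V_0^\perp$. We compute its trace using the basis
$\Pi_0$ of $V_0$ and an orthonormal basis of $V_0^\perp$. As
$(T(u),u)=\sum_\gamma 2(u,\gamma)^2/|\gamma|^2$, the result is
\begin{equation}  \label{eq:trace}
   2\dim\sfr=\sum_{\ap\in\Pi_0}c_\ap+\sum_\gamma\frac{2|\gamma^\perp|^2}{|\gamma|^2}.
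\end{equation}
On the other hand,
\begin{equation}  \label{eq:eigen}
   c_\ap=\frac12\sum_\gamma(\ap,\gamma^\vee)(\gamma,\ap^\vee)
   \ \ge\ \frac12\sum_\gamma|(\gamma,\ap^\vee)|\ \ge\ \#\eus E_\ap(\sfr).
\end{equation}
The first inequality holds term by term, because the integers $(\ap,\gamma^\vee)$ and
$(\gamma,\ap^\vee)$ are both positive, both negative, or both zero. The second holds because
$|(\gamma,\ap^\vee)|=\ell$ at each end of an $\ap$-string with $\ell$ edges.
Together, \eqref{eq:trace} and \eqref{eq:eigen} give the required inequality.

If $\g$ is simply-laced, then all the integers in question lie in $\{0,\pm1\}$, since
$\gamma\ne\pm\ap$. Hence every string has $\ell\le1$, and both inequalities in
\eqref{eq:eigen} are equalities. Finally, suppose that $(\ap,\gamma^\vee)\ge2$ with
$\ap\in\Delta_0$ and $\gamma\in\eus P(\sfr)$. Applying an element of $W_0$ to both roots, we
may assume that $\ap\in\Pi_0$. Then the first inequality in \eqref{eq:eigen} is strict.
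\end{proof}

Now let $\sfr$ be simple. Its $j$-th {\it level\/} $\eus P_j$ consists of the weights that
exceed the lowest weight by a sum of $j-1$ elements of $\Pi_0$. If $\eus P_1,\dots,\eus P_r$
are all the non-empty levels, then $\eus P_1$ contains only the lowest weight and $\eus P_r$
only the highest one. Every weight outside $\eus P_1$ covers some weight.

\begin{prop}  \label{prop:levels}
If $\sfr$ is simple and has $r$ levels, then $\cz(\sfr)\le r+1$.
\end{prop}
\begin{proof}
We first show that two weights covering a common weight are also covered by a common weight.
Let $\mu,\mu+\ap,\mu+\beta\in\eus P(\sfr)$, where $\ap,\beta\in\Pi_0$ are distinct, and let
$v\ne0$ have weight $\mu+\ap$. Then $e_\beta f_\ap v\ne0$ by Lemma~\ref{lm:string}. Since
$[e_\beta,f_\ap]=0$, we get $e_\beta v\ne0$, that is, $\mu+\ap+\beta\in\eus P(\sfr)$.

For $1\le j<r$, let $\Gamma_j$ be the subgraph of the Hasse diagram induced on
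$\eus P_j\cup\eus P_{j+1}$. We prove by induction that $\Gamma_j$ is connected. Each element
of $\eus P_{j+1}$ has a neighbour in $\eus P_j$, so it suffices to show that $\eus P_j$ lies
in one component of $\Gamma_j$. This is clear for $j=1$. For $j>1$, join two elements of
$\eus P_j$ by a path in $\Gamma_{j-1}$. By the previous paragraph, each vertex of this path
that lies in $\eus P_{j-1}$ can be replaced with a vertex in $\eus P_{j+1}$, and we obtain a
walk in $\Gamma_j$ with the same ends.

A connected graph on $N$ vertices has at least $N-1$ edges. Therefore
\[
   \#\eus E(\sfr)\ge\sum_{j=1}^{r-1}(\#\eus P_j+\#\eus P_{j+1}-1)=2\dim\sfr-2-(r-1).
   \qedhere
\]
\end{proof}

\section{Weight posets associated with $\BZ$-gradings}  \label{sec:Z}

\noindent
For a $\BZ$-grading, there is $x\in V$ such that the degree of each root $\gamma$ is
$(\gamma,x)$. Choose $\Pi$ so that $x$ is dominant. Then we can take
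$\Pi_0=\Pi\cap\Delta_0$, the weights of $\g(1)$ are positive roots, and $\theta$ has the
largest degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Since $x\in V_0^\perp$, every root $\gamma$ of degree one has $\gamma^\perp\ne0$. By
Proposition~\ref{prop:trace}, $\cz(\sfr)>0$ for every non-zero submodule $\sfr\subset\g(1)$.

If $\sfr$ is simple, then its number of levels, $r$, is the number of different heights of
its weights. These heights lie between $1$ and $\hot(\theta)=h-1$. Hence $r\le h-1$, and
$\cz(\sfr)\le h$ by Proposition~\ref{prop:levels}. If $\g(j)\ne0$ for some $j>1$, then
$\theta$, the only root of height $h-1$, is not a weight of $\g(1)$. In this case,
$r\le h-2$ and $\cz(\sfr)<h$.
\end{proof}

The rest of this section consists of complements, which are not needed for
Theorem~\ref{thm:main}.

\begin{rmk}  \label{rmk:reducible}
For an arbitrary $\BZ$-grading, $\cz(\g(1))\le h+n-1$. To see this, let $w$ be the longest
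element of $W_0$. The lowest weights of $\g(1)$ are the simple roots of degree one, and the
summand with lowest weight $\ap$ has $\hot(w\ap)$ levels. The number $\hot(w\ap)+1$ is zero
for $\ap\in\Pi_0$ and positive for $\ap\in\Pi\setminus\Pi_0$. So
Proposition~\ref{prop:levels} gives
\[
   \cz(\g(1))\le\sum_{\ap\in\Pi}(\hot(w\ap)+1)=\hot(w\sigma)+n\le h-1+n .
\]
The grading of $\mathfrak{sl}_{n+1}$ mentioned in the Introduction attains this bound.
\end{rmk}

\begin{cl}  \label{cor}
Consider a $\BZ$-grading of $\g$, and let $k=\dim V_0^\perp$.

1) We have $\sum_{i\ge1}\cz(\g(i))\ge kh$, with equality if $\g$ is simply-laced.

2) Suppose that $\g$ is simply-laced, one simple root has degree one, and the others have
degree zero. If $C$ and $C_0$ are the Cartan matrices of $\Delta$ and $\Delta_0$, then
\[
    \cz(\g(i))=i^2\dim\g(i)\cdot\frac{\det C}{\det C_0}\qquad(i\ge1).
\]
\end{cl}
\begin{proof}
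1) The self-adjoint operator $\sum_{\gamma\in\Delta^+}(1-s_\gamma)$ commutes with the
irreducible group $W$ and has trace $nh$, so it is the scalar $h$. Taking its trace on
$V_0^\perp$, we get $\sum_{\gamma\in\Delta^+}2|\gamma^\perp|^2/|\gamma|^2=kh$. The roots of
degree zero contribute nothing, and Proposition~\ref{prop:trace} applies to each $\g(i)$.

2) Normalise the roots by $|\gamma|^2=2$. Then $x$ is a fundamental weight, and $|x|^2$ is the
corresponding diagonal entry of $C^{-1}$, which is $\det C_0/\det C$. Since $V_0^\perp=\BR x$,
a root of degree $i$ has $|\gamma^\perp|^2=i^2/|x|^2$. Now use Proposition~\ref{prop:trace}.
\end{proof}

\noindent
The equality in part 1) recovers \cite[Theorem 0.2]{pa09}.

\begin{ex}
In part 2), take any vertex of $\mathbf A_n$, or the branch vertex of $\mathbf D_n$ or
$\mathbf E_n$. Then $[\el,\el]$ is a product of algebras $\mathfrak{sl}_{n_j}$, and $\g(1)$ is
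the tensor product of $n_j$-dimensional modules. Hence $\dim\g(1)=\prod_j n_j=\det C_0$ and
$\cz(\g(1))=\det C$. This explains the coincidence noticed at the end of \cite[\S\,3]{pa09}.
\end{ex}

\section{Weight posets associated with periodic gradings}  \label{sec:per}

\noindent
Consider an inner $\BZ_m$-grading with $\g_1\ne0$, and write $\Delta_1=\eus P(\g_1)$.
Given $\Pi$, set $\ap_0=-\theta$ and $\widetilde\Pi=\{\ap_0,\ap_1,\dots,\ap_n\}$. Since $\theta$
involves every simple root, any $n$ elements of $\widetilde\Pi$ form a basis of $V$.
The following lemma is a standard part of Kac's theory; we include the proof for completeness.

\begin{lm}  \label{lm:kac}
One can choose $\Pi$ so that $\widetilde\Pi\cap\Delta_0$ spans $V_0$ and
$\widetilde\Pi\cap\Delta_1\ne\varnothing$.
\end{lm}
\begin{proof}
The degree is a homomorphism from the root lattice to $\BZ_m$. Lifting it to $\BZ$, we find
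$x\in V$ such that $m(\gamma,x)$ is an integer representing the degree of $\gamma$, for all
$\gamma\in\Delta$. Translations from the coroot lattice preserve this property. So, for a
suitable $\Pi$, we may assume that $x$ lies in the closed alcove. Put
\[
   d(\gamma)=m(\gamma,x) \ \text{ if } \gamma\in\Delta^+, \qquad
   d(\gamma)=m+m(\gamma,x) \ \text{ if } -\gamma\in\Delta^+ .
\]
Then $d(\gamma)$ represents the degree of $\gamma$, $\ 0\le d(\gamma)\le m$, and
$d(\gamma)+d(-\gamma)=m$. Expand a positive root $\gamma$ in simple roots; for a negative one,
write $\gamma=\ap_0+(\theta+\gamma)$ and expand $\theta+\gamma$. In both cases, we obtain
integers $k_j\ge0$ such that
\[
   \gamma=\sum_{j=0}^n k_j\ap_j \quad\text{and}\quad d(\gamma)=\sum_{j=0}^n k_j\,d(\ap_j).
\]
If $\gamma\in\Delta_0$, then $d$ vanishes at $\gamma$ or at $-\gamma$, so $\gamma$ is a linear
combination of the $\ap_j$ with $d(\ap_j)=0$. If $\gamma\in\Delta_1$, then $d(\gamma)=1$, so
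$d(\ap_i)=1$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The inequality $\cz(\g_1)\ge0$ is immediate from Proposition~\ref{prop:trace}. To decide when
it is an equality, choose $\Pi$ as in Lemma~\ref{lm:kac} and take
$\ap_i\in\widetilde\Pi\cap\Delta_1$.

If $\ap_i\notin V_0$, then $\g_0$ is not semisimple. Here $\ap_i^\perp\ne0$, and
$\cz(\g_1)>0$ by Proposition~\ref{prop:trace}.

Suppose that $\ap_i\in V_0$. Then $\{\ap_i\}\cup(\widetilde\Pi\cap\Delta_0)$ is linearly
dependent, so $\ap_j\in\Delta_0$ for all $j\ne i$. Hence $V_0=V$, the algebra $\g_0$ is
semisimple, and $\gamma^\perp=0$ for all $\gamma$. If $\g$ is simply-laced, then
Proposition~\ref{prop:trace} gives $\cz(\g_1)=0$.

It remains to treat the case in which $\ap_i\in V_0$ and there are two root lengths. We have
$i\ne0$, for otherwise all simple roots would have degree zero. Consequently,
\[
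    \theta=-\ap_0\in\Delta_0 \quad\text{and}\quad \sigma=\ap_1+\dots+\ap_n\in\Delta_1 .
\]
The root $\sigma$ is short, because the coefficients of the coroot
$\sigma^\vee=\sum_{j=1}^n(|\ap_j|^2/|\sigma|^2)\,\ap_j^\vee$ are integers. As $\theta$ is
dominant, $(\theta,\sigma)>0$; and as it is long,
$(\theta,\sigma^\vee)>(\sigma,\theta^\vee)\ge1$. The last assertion of
Proposition~\ref{prop:trace} now shows that $\cz(\g_1)>0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bour} {\sc N.\,Bourbaki}. {\it Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6,
Paris: Hermann, 1968.

\bibitem{don} {\sc R.G.\,Donnelly}. Finite diamond-colored modular and distributive lattices
with applications to combinatorial Lie representation theory, arXiv:1812.04434.

\bibitem{dy} {\sc E.B.\,Dynkin}. Semisimple subalgebras of semisimple Lie algebras,
{\it Amer. Math. Soc. Transl.} (2) {\bf 6} (1957), 111--244.

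\bibitem{howe} {\sc R.\,Howe}. Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond, in: {\it The Schur lectures (1992)},
Israel Math. Conf. Proc. {\bf 8} (1995), 1--182.

\bibitem{kac} {\sc V.G.\,Kac}. {\it Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{pa06} {\sc D.I.\,Panyushev}. The poset of positive roots and its relatives,
{\it J. Algebraic Combin.} {\bf 23} (2006), 79--101.

\bibitem{pa09} {\sc D.I.\,Panyushev}. Properties of weight posets for weight multiplicity free
representations, {\it Moscow Math. J.} {\bf 9} (2009), 867--883. Our references are to the
version arXiv:0810.2919 of October 2008.

\bibitem{rush} {\sc D.B.\,Rush}. On order ideals of minuscule posets III: The CDE property,
arXiv:1607.08018.

\end{thebibliography}
\end{document}
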